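# ON PROPER CLASSES IN THE LATTICE OF COTORSION THEORIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Göbel, Shelah and Wallutis embedded every power set into the lattice of cotorsion theories of abelian groups. We extend their theorem to the collection of all subclasses of a proper class, assuming only that Ord is not subtle. Under $V=L$ this hypothesis is also necessary. It follows that a positive answer to Salce's problem is equiconsistent with "Ord is subtle". We also show that the singly cogenerated cotorsion theories contain a proper class anti-chain if and only if Vopěnka's principle fails.

## INTRODUCTION

All groups are abelian. Since we quantify over classes, we work in GBC, the Gödel–Bernays set theory with global choice, which is conservative over ZFC.

For a class $\mathcal A$ of groups put $\mathcal A^\perp=\{C\mid \operatorname{Ext}(A,C)=0\text{ for all }A\in\mathcal A\}$, and define ${}^\perp\mathcal A$ dually. A *cotorsion theory* in the sense of Salce [16] is a pair $(\mathcal F,\mathcal C)$ with $\mathcal F={}^\perp\mathcal C$ and $\mathcal C=\mathcal F^\perp$. These pairs are ordered by inclusion of their second components. As in [12], we say that $({}^\perp(\mathcal A^\perp),\mathcal A^\perp)$ is *cogenerated* by $\mathcal A$. It is *singly cogenerated* if $\mathcal A$ can be taken to be a set or, equivalently, one group. A theory is *complete* if every group $A$ admits an exact sequence $0\to C\to P\to A\to0$ with $P\in\mathcal F$ and $C\in\mathcal C$.

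Göbel, Shelah and Wallutis [12] proved that the power set of any set $I$ embeds into the lattice of cotorsion theories. Asgharzadeh, Golshani and Shelah [2] refined this by representing arbitrary bipartite graphs through Ext, with control over the sizes of the groups. Both constructions begin with a cardinal chosen in terms of the index set, so neither applies to a proper class.

The passage to proper classes is tied to two older problems. Salce asked whether every cotorsion theory is complete, and [12] records the question whether every cotorsion theory is singly cogenerated. The second property implies the first [10]. Eklof and Shelah [7] obtained consistent negative answers by forcing; see also [8]. Cox [5] obtained positive answers from Vopěnka's principle together with diamonds, and asked whether a positive answer to Salce's problem has any large cardinal strength.

We show that the relevant principle is much weaker than Vopěnka's. One says that *Ord is subtle* (see [3]) if, for every closed unbounded (cub) class $C$ of ordinals and every sequence of sets $S_\alpha\subseteq\alpha$ ($\alpha\in C$), there are $\alpha<\beta$ in $C$ with $S_\alpha=S_\beta\cap\alpha$.

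This principle fails, for instance, if the inaccessible cardinals are bounded. In that case there is a cub class of singular cardinals $\mu$. A counterexample is obtained by taking $S_\mu$ cofinal in $\mu$, with order type and least element both equal to $\operatorname{cf}\mu$.

**Main Theorem 3.1.** *Let $I$ be a class. If $I$ is a proper class, assume that Ord is not subtle. Then there are groups $G_i,H_i$ ($i\in I$) such that $\operatorname{Ext}(G_i,H_j)=0$ if and only if $i\ne j$. Consequently the subclasses of $I$, ordered by inclusion, embed into the lattice of cotorsion theories. Moreover, the theory cogenerated by $\{G_i\mid i\in X\}$ is complete if and only if $X$ is a set.*

For sets $I$ this gives a new proof of the main theorem of [12], without the Black Box. In §4 we show that the hypothesis for proper classes is exact under $V=L$. We also obtain the following answer, over GBC, to Cox's question.

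**Corollary 4.4.** *The statements "every cotorsion theory is complete", "every cotorsion theory is singly cogenerated" and "Ord is subtle" are equiconsistent.*

In §5 we prove that the class of all sets, ordered by reverse inclusion, embeds into the singly cogenerated theories exactly when Vopěnka's principle fails.

The difficulty in the Main Theorem is that one group $H_j$ must be orthogonal to a proper class of groups, while the usual method for making Ext vanish handles only a set. We therefore arrange that all $G_i$ with $i\neq j$ are filtered by groups whose size is bounded in terms of $j$. These groups lie in a class which is closed under filtrations and omits $G_j$. Such classes are produced in §2, using a counting argument from §1.

Here a *filtration* of $A$ is a continuous well-ordered chain of subgroups $A_\xi$ leading from $0$ to $A$. We call $A$ *$\mathcal S$-filtered* if it has a filtration whose factors $A_{\xi+1}/A_\xi$ are isomorphic to members of $\mathcal S$. We use the following results of Eklof and Trlifaj ([10], [13, Chapter 6]).

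**(E1)** Every class ${}^\perp\mathcal A$ is closed under filtrations. Over $\mathbb Z$ it is also closed under subgroups.

**(E2)** The theory cogenerated by a set $\mathcal S$ is complete, and ${}^\perp(\mathcal S^\perp)$ consists of the direct summands of $(\mathcal S\cup\{\mathbb Z\})$-filtered groups.

## 1. A free group without large closed subgroups

In this section we equip a free group with closure operations whose proper closed subgroups are all small. The result plays the role that [12, Theorem 2.8] has there. The counting follows the construction of $\omega$-Jónsson functions in [14].

For a group $F$ let $F^\omega$ be the group of sequences $y=(y_0,y_1,\dots)$ in $F$. Homomorphisms act on sequences coordinatewise. The *tail* of $y$ is $(y_1,y_2,\dots)$.

**Definition 1.1.** *Let $Y\subseteq F^\omega$. A subgroup $N\subseteq F$ is $Y$-closed if $y_0\in N$ for every $y\in Y$ whose tail lies in $N^\omega$.*

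We call an infinite cardinal $\kappa$ *suitable* if $\kappa^{\aleph_0}=2^\kappa$. Strong limit cardinals of cofinality $\omega$ are suitable, so there are arbitrarily large suitable cardinals.

**Theorem 1.2.** *Let $\kappa$ be suitable and let $F$ be free of rank $\lambda=2^\kappa$. There are pairwise disjoint sets $Y_i\subseteq F^\omega$ ($i<\kappa$) with the following properties.*

(a) *The tails of the elements of $\bigcup_iY_i$ form a linearly independent family.*

(b) *If $i<\kappa$, $N\subseteq F$ is a subgroup of cardinality $\kappa$, $u\in N$ and $v\in F$, then some $y\in Y_i$ has $y_0=v$, $y_1=u$ and tail in $N^\omega$. In particular, every proper $Y_i$-closed subgroup has cardinality less than $\kappa$.*

(c) *If $g\in\operatorname{End}F$ and $gY_i\subseteq\langle Y_j\rangle$, then $g$ is multiplication by an integer, and $g=0$ if $i\ne j$.*

*Proof.* We consider tasks of two kinds. The first are the tuples $(i,N,u,v)$ in (b). The second are the triples $(i,N,g)$, where $i<\kappa$, $N$ is a subgroup of cardinality $\kappa$, and $g:N\to F$ is a homomorphism such that $mg+n$ is injective for all $(m,n)\in\mathbb Z^2\setminus\{0\}$. There are at most $\lambda^\kappa=\lambda$ tasks, and we list them in order type at most $\lambda$.

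At each step we select one or two elements of $F^\omega$. Let $L$ be the pure subgroup generated by those selected earlier, so that $|L|<\lambda$.

For a task $(i,N,u,v)$ there are $\kappa^{\aleph_0}=\lambda$ sequences in $N^\omega$ beginning with $u$. Select one, $w$, outside $L$, and put the sequence with first entry $v$ and tail $w$ into $Y_i$.

For a task $(i,N,g)$, at most $|L|+\aleph_0$ sequences $w\in N^\omega$ satisfy $(mg+n)w\in L$ for some $(m,n)\ne0$. Take any other $w\in N^\omega$ and select both $w$ and $gw$. Put the sequence with first entry $0$ and tail $w$ into $Y_i$. The sequence $gw$ is not used as a tail.

The selected sequences are linearly independent, and (a) and (b) follow.

Let $g$ be as in (c). Each $h=mg+n$ maps $Y_i$ into $\langle Y_i\cup Y_j\rangle$. By (a), this group has no non-zero element with zero tail. Hence $\ker h$ is $Y_i$-closed, so either $h=0$ or $|\ker h|<\kappa$.

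Suppose that $mg+n\neq0$ for all $(m,n)\ne0$. The sum of these countably many kernels has cardinality at most $\kappa$, so some subgroup $N$ of cardinality $\kappa$ meets it trivially. Then $(i,N,g{\restriction}N)$ is a task. It provides $y\in Y_i$ such that the tail of $gy$ is independent of all tails from $Y_j$, a contradiction.

Thus $g$ is multiplication by a rational number, which is an integer because $F$ is free. If $i\ne j$, then $\langle Y_i\rangle\cap\langle Y_j\rangle=0$ and $Y_i\ne\emptyset$ give $g=0$. □

## 2. Groups built along well-founded relations

In this section we construct classes which are defined by the vanishing of Hom and are nevertheless closed under filtrations.

Fix a prime $p$, and let $\mathcal R$ be the class of torsion-free groups $A$ with $\bigcap_np^nA=0$. It is closed under subgroups. It is also closed under filtrations: the terms of an $\mathcal R$-filtration are pure, so an element of $A_{\xi+1}\setminus A_\xi$ divisible by all $p^n$ would have the same property in $A_{\xi+1}/A_\xi$.

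By a *module* we mean a torsion-free group with distinguished endomorphisms $T,U_0,U_1,\dots$, subject to no relations. We pass from modules to groups by a functorial version of Corner's method [4].

**Lemma 2.1.** *There is an additive functor $\Phi$ from modules to groups, with natural inclusions $M\subseteq\Phi M$, such that:*

(a) *$\Phi$ preserves short exact sequences and direct sums, and $|\Phi M|=|M|$.*

(b) *A homomorphism from $\Phi M$ into a group in $\mathcal R$ is zero if it vanishes on $M$.*

(c) *If $N$ is free as a group, then $\Phi N\in\mathcal R$, and every homomorphism $\Phi M\to\Phi N$ restricts to a module homomorphism $M\to N$.*

*Proof.* List $T,U_0,U_1,\dots$ as $X_j$ ($j<\omega$). Let $J_p\subseteq\mathbb Q_p$ be the $p$-adic integers and numbers. Choose elements $\sigma_j,\pi_j\in J_p$ ($j<\omega$) algebraically independent over $\mathbb Q$, and let $\theta_j=\sigma_j+\pi_jX_j$ act on $\mathbb Q_p\otimes M$. Inside this group put
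$$\Phi M=(J_p\otimes M)\cap\Big(M[1/p]+\sum_j\theta_jM[1/p]\Big).$$
Comparing coefficients shows that a representation $a+\sum\theta_ja_j$ with $a,a_j\in M[1/p]$ is unique. The subgroups $J_p\otimes M$ and $M[1/p]$ have intersection $M$ and sum $\mathbb Q_p\otimes M$. Therefore $a+\sum\theta_ja_j\mapsto(a_j)_j$ yields a natural exact sequence
$$0\to M\to\Phi M\to M[1/p]^{(\omega)}\to0.$$
This proves (a). It also proves (b), since the last term is $p$-divisible.

In (c), $J_p\otimes N$ is a free $J_p$-module, so it and $\Phi N$ belong to $\mathcal R$. Let $f:\Phi M\to\Phi N$ and $m\in M$. If the integers $s,t$ are congruent to $\sigma_j,\pi_j$ modulo $p^k$, then $\theta_jm-sm-tX_jm\in p^k\Phi M$. As $k$ is arbitrary,
$$f(\theta_jm)=\sigma_jf(m)+\pi_jf(X_jm).$$
Write $f(m)=a+\sum\theta_la_l$ and $f(\theta_jm)=b+\sum\theta_lb_l$. The coefficients of $\sigma_j\sigma_l$ show that $a_l=0$ for all $l$. Hence $f(M)\subseteq N$. The coefficients of $\sigma_j$ and $\pi_j$ now give $b_j=f(m)$ and $X_jb_j=f(X_jm)$. □

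Our modules are obtained by placing copies of earlier modules on top of a free group. Well-founded trees have been coded into modules before, for example in [11].

**Definition 2.2.** *A scheme consists of a class $\Sigma$ of nodes, a distinguished node $o$, free groups $F_s\ne0$ and linearly independent sets $Y_{s,r}\subseteq F_s^\omega$ ($s,r\in\Sigma$). We call $r$ a child of $s$ if $Y_{s,r}\ne\emptyset$. We require that the child relation is well-founded, that every node has only a set of children, that $o$ has none, and that $F_o=\mathbb Z$.*

*For $s,t\ne o$, a homomorphism $g:F_s\to F_t$ is compatible if $gY_{s,r}\subseteq\langle Y_{t,r}\rangle$ for all $r$. The scheme is rigid if every such $g$ is zero for $s\ne t$ and is multiplication by an integer for $s=t$.*

**Construction 2.3.** Given a scheme, fix $c_s\in F_s$ and a homomorphism $\chi_s:F_s\to\mathbb Z$ with $\chi_s(c_s)=1$. Define free groups recursively by
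$$M_s=F_s\oplus\bigoplus_r\bigoplus_{y\in Y_{s,r}}M_r,$$
and extend $\chi_s$ by zero to $M_s$. Write $m^y$ for the copy of $m\in M_r$ in the summand indexed by $(r,y)$.

On $F_s$ let $T$ and all $U_n$ be zero, except that $T$ is the identity on $F_o$. On the other summands put
$$T(m^y)=(Tm)^y,\qquad U_n(m^y)=(U_nm)^y+\chi_r(m)\,y_n .$$
In particular $U_n(c_r^y)=y_n$. The group $F_s$ is a submodule, and $M_s/F_s$ is the direct sum of the indicated modules $M_r$. For the groups $E_s=\Phi M_s\in\mathcal R$ we obtain exact sequences
$$0\to\Phi F_s\to E_s\to\bigoplus_r\bigoplus_{y\in Y_{s,r}}E_r\to0.\tag{$*$}$$

**Proposition 2.4.** *Let the scheme be rigid and let $f:M_s\to M_t$ be a module homomorphism. Then $f{\restriction}F_s$ is zero if $s\ne t$, and is multiplication by an integer if $s=t$.*

*Proof.* We use induction on $t$, for all $s$ at once. Compose $f$ with the projection onto the summand $(r,z)$ of $M_t/F_t$. By induction, the composite vanishes on $F_s$ if $r\ne s$, and is multiplication by an integer $k_z$ on $F_s$ if $r=s$. Thus
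$$f(c_s)\in F_t+\sum_{z\in Y_{t,s}}k_zc_s^z,$$
with almost all $k_z$ zero. Applying $U_n$ gives $\sum k_zz_n=0$ for every $n$. Since $Y_{t,s}$ is independent, all $k_z$ vanish. So $f$ restricts to a map $g:F_s\to F_t$.

If exactly one of $s,t$ is $o$, then $g=0$ because $g$ commutes with $T$. The case $s=t=o$ is clear.

Let $s,t\neq o$ and $y\in Y_{s,r}$. Apply the induction hypothesis to the components of the induced map $M_s/F_s\to M_t/F_t$. It gives
$$f(c_r^y)\in F_t+\sum_{z\in Y_{t,r}}l_zc_r^z$$
for integers $l_z$, almost all zero. Applying the $U_n$ yields $gy=\sum l_zz$. Hence $g$ is compatible, and rigidity completes the proof. □

Next we bring in Theorem 1.2. Let $\varepsilon=(1,0,0,\dots)\in\mathbb Z^\omega$.

**Definition 2.5.** *A companion of $r$ is a node $r^+$ whose only child is $r$, with $F_{r^+}=\mathbb Z$ and $Y_{r^+,r}=\{\varepsilon\}$.*

*A node $s$ is $\kappa$-large over $r$ if $(F_s,Y_{s,r})$ is one of the pairs $(F,Y_i)$ given by Theorem 1.2 for $\kappa$. We omit $\kappa$ when it does not matter.*

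*A class $J\subsetneq\Sigma$ is admissible if it contains the children of its members, and every $s\in J$ either has $F_s=\mathbb Z$ or is large over a node which has a companion in $J$. For such $J$ we put*
$$\mathcal A_J=\{A\in\mathcal R\mid\operatorname{Hom}(E_s,A)=0\text{ for all }s\in J\}.$$

The following lemma will be used to verify rigidity.

**Lemma 2.6.** *Let $g:F_s\to F_t$ be compatible and non-zero.*

(a) *If $F_s=\mathbb Z$, then every child of $s$ is a child of $t$.*

(b) *If $s$ is large over $r$, then $r$ is a child of $t$, and $t$ is not a companion of $r$.*

(c) *If $s$ is a companion of $r$, then $t$ is not large over $r$.*

*Proof.* In (a), $g$ is injective. In (b), Theorem 1.2(b) gives $y\in Y_{s,r}$ with $g(y_1)\ne0$, which proves both assertions. In (c), $g\varepsilon$ is a non-zero element of $\langle Y_{t,r}\rangle$ with zero tail, so Theorem 1.2(a) applies. □

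**Lemma 2.7.** *Let $s$ be $\kappa$-large over $r$ and let $r^+$ be a companion of $r$. Suppose that $A\in\mathcal R$ and $\operatorname{Hom}(E_{r^+},A)=0$. Then every $f:E_s\to A$ satisfies $f(F_s)=0$ or $|F_s\cap\ker f|<\kappa$.*

*Proof.* By Theorem 1.2(b) it suffices to show that $N=F_s\cap\ker f$ is $Y_{s,r}$-closed. The group $N$ is a submodule of $M_s$, and $M_s/N$ is torsion-free. By Lemma 2.1, $f$ vanishes on $\Phi N$ and factors through $\Phi(M_s/N)$.

Let $y\in Y_{s,r}$ have its tail in $N^\omega$. Then
$$1\mapsto y_0+N,\qquad m^\varepsilon\mapsto m^y+N\quad(m\in M_r)$$
defines a module homomorphism $M_{r^+}\to M_s/N$. The resulting map $E_{r^+}\to A$ is zero by assumption, and it sends $1$ to $f(y_0)$. Hence $y_0\in N$. □

**Theorem 2.8.** *Let $J$ be an admissible class in a rigid scheme.*

(a) *$E_t\in\mathcal A_J$ if and only if $t\notin J$.*

(b) *$\mathcal A_J$ is closed under subgroups and filtrations.*

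(c) *${}^\perp(\mathcal S^\perp)\subseteq\mathcal A_J$ for every set $\mathcal S\subseteq\mathcal A_J$.*

*Proof.* (a) If $t\in J$, the identity map shows that $E_t\notin\mathcal A_J$. Let $t\notin J$ and $s\in J$. By Proposition 2.4, every module homomorphism $M_s\to M_t$ factors through $M_s/F_s$. Since $J$ contains the children of $s$, induction on $s$ shows that it is zero. Lemma 2.1 now gives $\operatorname{Hom}(E_s,E_t)=0$.

(b) Closure under subgroups is clear, and $\mathcal A_J$-filtered groups lie in $\mathcal R$. We prove by induction on $s\in J$ that $\operatorname{Hom}(E_s,A)=0$ for every $\mathcal A_J$-filtered group $A$.

Let $(A_\xi)$ be such a filtration and suppose that $f:E_s\to A$ is non-zero. Let $\delta$ be least with $f(E_s)\subseteq A_\delta$. Since the factors belong to $\mathcal A_J$, $\delta$ is a limit ordinal.

For $\xi<\delta$, the induced map $f_\xi:E_s\to A/A_\xi$ is non-zero and its target is $\mathcal A_J$-filtered. If $f_\xi$ vanished on $F_s$, it would be zero by Lemma 2.1(b), the sequence $(*)$ and the induction hypothesis. So the groups $N_\xi=F_s\cap\ker f_\xi$ ($\xi<\delta$) form a chain of proper subgroups with union $F_s$. This is impossible if $F_s=\mathbb Z$.

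Otherwise $s$ is $\kappa$-large over some $r$ with $r^+\in J$. The assertion holds for $r$ by induction. Since $r$ is the only child of $r^+$, it holds for $r^+$ by the case just treated. Lemma 2.7 therefore gives $|N_\xi|<\kappa$ for all $\xi<\delta$. The union of such a chain has cardinality at most $\kappa$, whereas $|F_s|=2^\kappa$, a contradiction.

(c) Since $J\ne\Sigma$, the class $\mathcal A_J$ contains some $E_t$, and hence contains $\mathbb Z$. Now use (b) and (E2). □

## 3. Embeddings of power classes into the lattice of cotorsion theories

We now prove the result announced in the introduction.

**Main Theorem 3.1.** *Let $I$ be a class. If $I$ is a proper class, assume that Ord is not subtle. Then there are groups $G_i,H_i$ ($i\in I$) such that*
$$\operatorname{Ext}(G_i,H_j)=0\iff i\ne j.$$
*The theories $(\mathcal F_X,\mathcal C_X)$ cogenerated by $\{G_i\mid i\in X\}$, for subclasses $X\subseteq I$, satisfy:*

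(a) *$X\subseteq X'$ if and only if $\mathcal C_X\supseteq\mathcal C_{X'}$. Thus $X\mapsto(\mathcal F_{I\setminus X},\mathcal C_{I\setminus X})$ is an order embedding.*

(b) *$(\mathcal F_X,\mathcal C_X)$ is complete if and only if $X$ is a set. If $X$ is a proper class, then $\mathcal F_X\cap\mathcal C_X=\{0\}$.*

It suffices to treat $I=\Omega$, where $\Omega$ is a limit ordinal or $\Omega=\mathrm{Ord}$. The hypothesis on Ord enters only through the following lemma.

**Lemma 3.2.** *There are functions $h_\beta:\beta\to\mathrm{Ord}\setminus\{0\}$ ($0<\beta<\Omega$) such that*

(i) *$\{h_\beta(\alpha)\mid\alpha<\beta<\Omega\}$ is a set for each $\alpha$;*

(ii) *$h_\beta\not\subseteq h_\gamma$ whenever $\beta\ne\gamma$.*

*Proof.* If $\Omega$ is an ordinal, let $h_\beta$ be constant with value $\beta$.

Otherwise let $C$ and $(S_\beta)_{\beta\in C}$ witness that Ord is not subtle, with $0\notin C$. For $\beta\in C$ let $h_\beta$ be $2$ on $S_\beta$ and $1$ elsewhere. For $0<\beta\notin C$ we have $\bar\beta:=\sup(C\cap\beta)<\beta$. In this case let $h_\beta(\bar\beta)=3+\beta$, and let $h_\beta$ be $3$ elsewhere.

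If $h_\beta(\alpha)>3$, then $\bar\beta=\alpha$, so $\beta$ lies below the first element of $C$ above $\alpha$. This gives (i).

Suppose that $h_\beta\subseteq h_\gamma$ with $\beta<\gamma$. If $\beta\notin C$, then $3+\beta$ is a value of $h_\beta$ but not of $h_\gamma$. So $\beta\in C$. Then $h_\gamma(0)\le2$ forces $\gamma\in C$, and $S_\beta=S_\gamma\cap\beta$, a contradiction. □

**Construction 3.3.** For $\alpha<\Omega$ choose a suitable cardinal $\kappa_\alpha$ greater than $\alpha$ and all $h_\beta(\alpha)$. Let $F^\alpha$ and $Y^\alpha_i$ ($i<\kappa_\alpha$) be given by Theorem 1.2. Our scheme has the following nodes *of stage $\alpha$*.

1. A node $b_\alpha$ with group $\mathbb Z$, where $b_0=o$. For $\alpha>0$ its children are the nodes $r=e_{\gamma,h_\alpha(\gamma)}$ ($\gamma<\alpha$), each with $Y_{b_\alpha,r}=\{\varepsilon\}$.
2. A companion $b_\alpha^+$ of $b_\alpha$.
3. Nodes $e_{\alpha,i}$ ($i<\kappa_\alpha$) with group $F^\alpha$, only child $b_\alpha$, and $Y_{e_{\alpha,i},b_\alpha}=Y_i^\alpha$.

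No node $e_{\alpha,0}$ is a child of another node. We put $G_\alpha=E_{e_{\alpha,0}}$.

**Proposition 3.4.** *This scheme is rigid.*

*Proof.* Let $s,t\ne o$ and let $g:F_s\to F_t$ be compatible and non-zero.

If $s=b_\beta$, then Lemma 2.6(a) shows that $t=b_\gamma$ with $h_\beta\subseteq h_\gamma$. Hence $s=t$.

If $s$ is $b_\alpha^+$ or $e_{\alpha,i}$, then $b_\alpha$ is a child of $t$, so $t$ is $b_\alpha^+$ or some $e_{\alpha,j}$. Lemma 2.6(b),(c) exclude the mixed cases. If $s=e_{\alpha,i}$ and $t=e_{\alpha,j}$, then $i=j$ and $g$ is multiplication by an integer by Theorem 1.2(c). In the remaining case $s=t$ and $F_s=\mathbb Z$. □

Let $J_\alpha$ consist of all nodes of stage at most $\alpha$ except the $e_{\gamma,0}$ with $\gamma<\alpha$. This is an admissible set. Choose an infinite cardinal $\mu_\alpha\ge|\alpha|$ which bounds $|M_s|$ for all $s$ of stage at most $\alpha$. Let $\mathcal S_\alpha$ be a set of representatives for the groups in $\mathcal A_{J_\alpha}$ of cardinality at most $\mu_\alpha$.

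The next proposition reduces a proper class of vanishing conditions to a set.

**Proposition 3.5.** *For every node $t\notin J_\alpha$ the group $E_t$ is $\mathcal S_\alpha$-filtered.*

*Proof.* We use induction on $t$. Let $M'$ be the submodule of $M_t$ formed by $F_t$ and the summands $(r,y)$ with $r\in J_\alpha$. Then $E_t/\Phi M'$ is a direct sum of groups $E_r$, where $r\notin J_\alpha$ is a child of $t$. By induction it is $\mathcal S_\alpha$-filtered.

By Theorem 2.8, every subgroup of $E_t$ belongs to $\mathcal A_{J_\alpha}$. It therefore suffices to write $M'$ as a direct sum of modules of cardinality at most $\mu_\alpha$. There are three cases.

If $t$ has stage at most $\alpha$, then $|M'|\le\mu_\alpha$.

If $t=b_\beta$ with $\beta>\alpha$, then $M'$ consists of $\mathbb Z$ and one summand $M_{e_{\gamma,h_\beta(\gamma)}}$ for each $\gamma\le\alpha$. Again $|M'|\le\mu_\alpha$.

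Otherwise the only child of $t$ is some $b_\beta$ with $\beta>\alpha$. Then $M'=F_t$, on which all operators vanish, so $M'$ is a direct sum of countable modules. □

**Corollary 3.6.** *There are groups $H_\alpha$ ($\alpha<\Omega$) with $\operatorname{Ext}(G_\beta,H_\alpha)=0$ if and only if $\beta\ne\alpha$.*

*Proof.* Since $e_{\alpha,0}\in J_\alpha$, Theorem 2.8 gives $G_\alpha\notin{}^\perp(\mathcal S_\alpha^\perp)$. Choose $H_\alpha\in\mathcal S_\alpha^\perp$ with $\operatorname{Ext}(G_\alpha,H_\alpha)\ne0$. For $\beta\ne\alpha$ we have $e_{\beta,0}\notin J_\alpha$, so $\operatorname{Ext}(G_\beta,H_\alpha)=0$ by Proposition 3.5 and (E1). □

Thus $H_\alpha\in\mathcal C_X$ if and only if $\alpha\notin X$, which proves part (a) of the Main Theorem. If $X$ is a set, then $(\mathcal F_X,\mathcal C_X)$ is complete by (E2). It remains to consider proper classes.

**Proposition 3.7.** *If $X$ is a proper class, then $\mathcal F_X\cap\mathcal C_X=\{0\}$ and $(\mathcal F_X,\mathcal C_X)$ is not complete.*

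*Proof.* The set $J'_\alpha=J_\alpha\setminus\{e_{\alpha,0}\}$ is admissible, and $\mathcal S'_\alpha=\mathcal S_\alpha\cup\{G_\alpha\}$ is contained in $\mathcal A_{J'_\alpha}$. Every $G_\beta$ is $\mathcal S'_\alpha$-filtered. Hence, for every $\alpha$,
$$\mathcal F_X\subseteq{}^\perp((\mathcal S'_\alpha)^\perp)\subseteq\mathcal A_{J'_\alpha}\subseteq\mathcal R .$$

Let $K\in\mathcal F_X\cap\mathcal C_X$ and choose $\alpha\in X$ with $\kappa_\alpha\ge|K|$. For any $f:G_\alpha\to K$, the subgroup $F^\alpha\cap\ker f$ has index at most $\kappa_\alpha$ in $F^\alpha$, so it has cardinality $2^{\kappa_\alpha}$. Since $b_\alpha^+\in J'_\alpha$, Lemma 2.7 gives $f(F^\alpha)=0$. Since $b_\alpha\in J'_\alpha$, Lemma 2.1(b) and $(*)$ give $f=0$.

So $\operatorname{Hom}(G_\alpha,K)=0=\operatorname{Ext}(G_\alpha,K)$. As $K$ is torsion-free, this implies $\operatorname{Hom}(G_\alpha,K/pK)=0$. But $G_\alpha\ne pG_\alpha$, so $K=pK$, and $K\in\mathcal R$ forces $K=0$.

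Finally, suppose that $0\to K\to P\to\mathbb Q\to0$ is exact with $P\in\mathcal F_X$ and $K\in\mathcal C_X$. Then $K\in\mathcal F_X$ by (E1), so $K=0$. This gives $\mathbb Q\cong P\in\mathcal R$, which is false. □

This proves the Main Theorem. Taking principal down-sets, we see that if Ord is not subtle, then every partially ordered class embeds into the lattice of cotorsion theories.

## 4. Cotorsion theories when Ord is subtle

In this section we show that the hypothesis of the Main Theorem cannot be dropped. Let $(\Diamond)$ state that $\Diamond_\lambda(S)$ holds for every stationary subset $S$ of every regular uncountable cardinal $\lambda$. By Jensen's theorem, $(\Diamond)$ follows from $V=L$. We need the following result of Eklof–Trlifaj [9] and Šaroch–Trlifaj [17]; see also [5, §1].

**(E3)** Under $(\Diamond)$, the theory $({}^\perp\mathcal B,({}^\perp\mathcal B)^\perp)$ is singly cogenerated for every set $\mathcal B$ of groups.

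The next lemma is a known application of Hill's method (cf. [18]). We include the proof.

**Lemma 4.1.** *Let $\mu$ be an infinite cardinal, and let $(\mathcal F_\alpha,\mathcal C_\alpha)$ ($\alpha<\mu$) be theories each cogenerated by a group of cardinality at most $\mu$. Then every $A\in\bigcap_\alpha\mathcal F_\alpha$ is filtered by members of $\bigcap_\alpha\mathcal F_\alpha$ of cardinality at most $\mu$.*

*Proof.* Fix $\alpha$. Intersecting a filtration from (E2) with $A$ gives a filtration $(A_\xi)$ of $A$ whose factors lie in $\mathcal F_\alpha$ and have cardinality at most $\mu$. Choose subgroups $D_\xi$ with $|D_\xi|\le\mu$ and $A_{\xi+1}=A_\xi+D_\xi$. Say that the elements of $A_{\xi+1}\setminus A_\xi$ have *level* $\xi$.

Call a subgroup $N$ *$\alpha$-good* if it contains $D_\xi$ whenever it contains an element of level $\xi$. For such $N$, each $(A_{\xi+1}+N)/(A_\xi+N)$ is zero or isomorphic to $A_{\xi+1}/A_\xi$. Hence $A/N\in\mathcal F_\alpha$.

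Let $N,N'$ be $\alpha$-good and $0\ne x\in N+N'$. Write $x=n+n'$ with $n\in N\cap A_{\xi+1}$, $n'\in N'\cap A_{\xi+1}$ and $\xi$ minimal. Suppose that $x\in A_\xi$. Then $n$ and $n'$ both have level $\xi$, so $D_\xi\subseteq N\cap N'$. Choosing $d\in D_\xi$ with $n-d\in A_\xi$, we contradict minimality by writing $x=(n-d)+(n'+d)$. Thus $x$ has level $\xi$, as does one of $n,n'$, and so $D_\xi\subseteq N+N'$. It follows that all sums of $\alpha$-good subgroups are $\alpha$-good.

By closing off in $\omega$ steps, we can place any element of $A$ in a subgroup of cardinality at most $\mu$ which is $\alpha$-good for all $\alpha<\mu$. The partial sums of a list of these subgroups form a filtration $(N_\eta)$ of $A$. Each factor has cardinality at most $\mu$ and is a subgroup of $A/N_\eta\in\bigcap_\alpha\mathcal F_\alpha$. □

**Theorem 4.2.** *If $(\Diamond)$ holds and Ord is subtle, then every cotorsion theory is singly cogenerated.*

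*Proof.* Suppose that $(\mathcal F,\mathcal C)$ is not, and put $\mathcal F_\alpha={}^\perp\{K\in\mathcal C\mid|K|<\aleph_\alpha\}$. These classes descend continuously and have intersection $\mathcal F$.

By (E3), the theory with first component $\mathcal F_\alpha$ is cogenerated by a group of some cardinality $k(\alpha)$. In particular $\mathcal F_\alpha\ne\mathcal F$, so there is $l(\alpha)>\alpha$ with $\mathcal F_{l(\alpha)}\subsetneq\mathcal F_\alpha$. Let $C$ be the cub class of infinite cardinals closed under $k$ and $l$.

For $\mu\in C$, Lemma 4.1 applies to $\mathcal F_\mu=\bigcap_{\alpha<\mu}\mathcal F_\alpha$. Together with (E1) it yields a group $K_\mu\in\mathcal F_\mu\setminus\mathcal F_{l(\mu)}$ of cardinality at most $\mu$. After adding a free summand, we may assume that its underlying set is $\mu$.

Gödel's pairing function gives a bijection $\mathrm{Ord}^3\to\mathrm{Ord}$ which maps $\mu^3$ onto $\mu$ for every infinite cardinal $\mu$. Let $S_\mu\subseteq\mu$ be the image of the graph of addition in $K_\mu$. By subtlety there are $\mu<\nu$ in $C$ with $S_\mu=S_\nu\cap\mu$. Then $K_\mu$ is a subgroup of $K_\nu\in\mathcal F_\nu\subseteq\mathcal F_{l(\mu)}$. Hence $K_\mu\in\mathcal F_{l(\mu)}$, a contradiction. □

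**Corollary 4.3.** *Under $(\Diamond)$, in particular under $V=L$, the following are equivalent.*

(i) *Ord is not subtle.*

(ii) *There are groups $G_\alpha,H_\alpha$ ($\alpha\in\mathrm{Ord}$) with $\operatorname{Ext}(G_\alpha,H_\beta)=0$ if and only if $\alpha\ne\beta$.*

(iii) *Some cotorsion theory is not complete.*

(iv) *Some cotorsion theory is not singly cogenerated.*

*Proof.* By the Main Theorem, (i) implies (ii) and (iii). By (E2), (iii) implies (iv), and by Theorem 4.2, (iv) implies (i).

Assume (ii). List all groups as $K_\alpha$ ($\alpha\in\mathrm{Ord}$) and put $X=\{\alpha\mid\operatorname{Ext}(K_\alpha,H_\alpha)=0\}$. For each $\alpha$, the group $H_\alpha$ belongs to exactly one of $K_\alpha^\perp$ and $\{G_\beta\mid\beta\in X\}^\perp$. This proves (iv). □

**Corollary 4.4.** *Over GBC, the statements "every cotorsion theory is complete", "every cotorsion theory is singly cogenerated" and "Ord is subtle" are equiconsistent.*

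*Proof.* The second statement implies the first by (E2), and the first implies the third by the Main Theorem.

Given a model of the third, take its constructible universe $L$ together with the classes definable over $L$ from parameters. This is a model of GBC and $V=L$. Its classes are classes of the original model. Being a cub class and the equation $S_\alpha=S_\beta\cap\alpha$ are absolute, so Ord remains subtle. Theorem 4.2 gives the second statement in this model. □

## 5. The singly cogenerated cotorsion theories

In this last section we consider only subsets of the index class. The exact hypothesis can then be determined without diamonds.

*Vopěnka's principle* states that every proper class of structures for one language has two distinct members, one of which embeds elementarily into the other. It fails if and only if there are graphs $\Gamma_\alpha$ ($\alpha\in\mathrm{Ord}$) with no homomorphism $\Gamma_\alpha\to\Gamma_\beta$ for $\alpha\ne\beta$ [1, Chapter 6]. Here a graph is a set with a binary relation. A characterization of the principle by torsion classes is given in [6].

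**Theorem 5.1.** *The following are equivalent.*

(i) *Vopěnka's principle fails.*

(ii) *One can assign a group $G_x$ to every set $x$ so that $x\subseteq x'$ if and only if $G_x^\perp\supseteq G_{x'}^\perp$.*

(iii) *There is a proper class of groups which cogenerate pairwise incomparable cotorsion theories.*

For a graph $\Gamma$ let $P(\Gamma)$ be the free group on the set $\Gamma^\omega$. Let $P'(\Gamma)$ be generated by those $x\in\Gamma^\omega$ for which $(x_0,x_1)$ is an edge. Each $\rho:\omega\to\omega$ induces an endomorphism $\rho^*$ of $P(\Gamma)$ by $x\mapsto x\circ\rho$. The next lemma adapts the support argument of Przeździecki [15].

**Lemma 5.2.** *Suppose that a non-zero homomorphism $g:P(\Gamma)\to P(\Delta)$ commutes with all $\rho^*$ and maps $P'(\Gamma)$ into $P'(\Delta)$. Then there is a graph homomorphism $\Gamma\to\Delta$.*

*Proof.* For $x\in\Gamma^\omega$ let $[x]\subseteq\Delta^\omega$ be the finite support of $g(x)$. Then $[x\circ\rho]\subseteq\{z\circ\rho\mid z\in[x]\}$. Any countably many sequences have the form $x\circ\rho$ for a single $x$. Hence $|[x]|$ attains a positive maximum, say at $x^*$. Whenever $|[x\circ\rho]|$ is maximal, $z\mapsto z\circ\rho$ is a bijection from $[x]$ onto $[x\circ\rho]$.

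Fix $z^*\in[x^*]$. For each vertex $u$ there is thus a unique vertex $\varphi(u)$ with $(\varphi(u),z^*)\in[(u,x^*)]$, where commas denote concatenation.

Let $(u,v)$ be an edge of $\Gamma$. In the same way, $[(u,v,x^*)]$ contains a sequence $(u',v',z^*)$, and $(u',v')$ is an edge of $\Delta$. Deleting the second entry gives $u'=\varphi(u)$, and deleting the first gives $v'=\varphi(v)$. So $\varphi$ is a graph homomorphism. □

*Proof of Theorem 5.1.* Taking singletons shows that (ii) implies (iii). Since $G\subseteq G'$ implies $G^\perp\supseteq(G')^\perp$, (iii) implies (i).

Assume (i) and take graphs $\Gamma_\alpha$ as above; they are necessarily non-empty. We define a scheme with the following nodes besides $o$.

There are *markers* $q$, $m'$ and $m_\rho$ ($\rho:\omega\to\omega$). Each marker $m$ has group $\mathbb Z$, only child $o$, and $Y_{m,o}=\{z_m\}$, where the $z_m$ are distinct non-zero sequences of zeros and ones. There is also a companion $q^+$ of $q$.

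For each ordinal $\alpha$ there is a node $d_\alpha$ which is $\kappa_\alpha$-large over $q$, where $\kappa_\alpha\ge|\Gamma_\alpha^\omega|$ is suitable. Identify a subgroup $L_\alpha\subseteq F_{d_\alpha}$ with $P(\Gamma_\alpha)^{(\kappa_\alpha)}$, and put $L'_\alpha=P'(\Gamma_\alpha)^{(\kappa_\alpha)}$. Let $Y_{d_\alpha,m_\rho}$ and $Y_{d_\alpha,m'}$ be bases of the free groups
$$\{(x,\rho^*x,0,0,\dots)\mid x\in L_\alpha\}\quad\text{and}\quad\{(x,0,0,\dots)\mid x\in L'_\alpha\},$$
respectively. The node $d_\alpha$ has no further children.

We check rigidity. Let $g:F_s\to F_t$ be compatible and non-zero. If $s$ is a marker, then so is $t$ by Lemma 2.6(a). Since the $z_m$ are pairwise independent, $s=t$.

Otherwise $q$ is a child of both $s$ and $t$. By Lemma 2.6 and Theorem 1.2(c), only the case $s=d_\alpha$, $t=d_\beta$ with $\alpha\ne\beta$ remains. Here $g$ maps $L_\alpha$ into $L_\beta$ and $L'_\alpha$ into $L'_\beta$, and it commutes with all $\rho^*$ on $L_\alpha$. By Lemma 5.2, each of its components $P(\Gamma_\alpha)\to P(\Gamma_\beta)$ is zero, so $g(L_\alpha)=0$. Theorem 1.2(a), applied to $t$, shows that $\ker g$ is $Y_{s,q}$-closed. Since $|L_\alpha|=\kappa_\alpha$, Theorem 1.2(b) gives $g=0$, a contradiction.

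For each $\beta$, the nodes other than the $d_\alpha$ with $\alpha\ne\beta$ form an admissible set. For a set $x$ of ordinals put $G_x=\bigoplus_{\alpha\in x}E_{d_\alpha}$. By Theorem 2.8, $E_{d_\beta}\in{}^\perp(G_x^\perp)$ if and only if $\beta\in x$. This proves (ii) for sets of ordinals. A bijection between the universe and Ord transfers it to all sets. □
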